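\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theo}{Theorem}[subsection]
\newtheorem{pr}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{co}[theo]{Corollary}
\newcommand{\Proof}{\noindent{\em Proof:} }
\newcommand{\Qed}{\hfill$\Box$\medskip}
\newcommand{\X}{\mathcal X}
\newcommand{\OO}{\mathcal O}
\newcommand{\HH}{\mathcal H}
\newcommand{\KK}{\mathbb K}
\newcommand{\mm}{\mathfrak m}
\newcommand{\Tr}{\mathrm{Tr}}

\title{Towers of recollement for affine Hecke algebras of type $C$:
boundary shifts and highest derivatives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Martin, Green and Parker found functors between module categories of blob algebras at different parameter values, and raised the possibility that Hecke algebras have a similar symmetry. We show that the three-parameter affine Hecke algebra of type $\tilde C$ does. Over any commutative ring, the algebra of rank $n$ with a boundary parameter shifted by $q$ is a quotient of a corner of the unshifted algebra of rank $2n$.

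If $q$ is not a root of unity and the characteristic is not $2$, it follows that the module category at parameters $(q^a,q,q^b)$, for any integers $a,b$, embeds fully in that of an {\em equal} parameter algebra.

The construction also gives a highest derivative in the sense of Bernstein and Zelevinsky. It takes simple modules to simple modules, for all parameters and in every characteristic, and it preserves unitarity. By iterating it we label the simple modules by polynomials and modules for finite Hecke algebras, under an explicit condition on $q$ and one boundary.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}

Recollement cuts the module category of an algebra $A$, along an idempotent $\epsilon$, into modules for $\epsilon A\epsilon$ and modules for $A/A\epsilon A$ \cite{CPS}. It becomes a method of computation when $\epsilon A\epsilon$ is an earlier member of the same family \cite{CMPX}. Martin, Green and Parker \cite{MGP} found that for the blob and symplectic blob algebras the earlier member appears with {\em different} parameters. These algebras are small quotients of the Hecke algebras of types $B$ and $\tilde C$. In \cite[\S5]{MGP} they raise the possibility that affine Hecke algebras themselves have symmetries of this kind.

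For the Hecke algebra $H_N$ of type $\tilde C_N$ the blob idempotent does not suffice. In its corner the natural boundary generator satisfies a cubic relation instead of a quadratic one. We replace the idempotent by the whole sequence $y_1,y_2,\dots,y_N$ of type-$B$ symmetrizers, and study the corner of $y_r$ modulo $y_{r+1}$. We prove that it is generated by the centre of $H_N$ and an image of $H_{N-r}$ with a shifted parameter. The other results all rest on this.

\bigskip\noindent
For equal parameters the complex simple modules of affine Hecke algebras were classified in \cite{KL}, when $q$ is not a root of unity. Kato \cite{Ka} treated three parameters over $\mathbb C$, outside an explicit exceptional set, using a different variety. Solleveld \cite{So} treated positive parameters analytically, and Varagnolo and Vasserot \cite{VV} related large subcategories to canonical bases. For the diagram algebra quotients see \cite{GN,BDDMP}. Algebras of different ranks and parameters are related by Opdam's spectral transfer morphisms \cite{Op}, but those match central characters and Plancherel measures, and are not functors on modules.

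Our construction has two closer precedents. One is row removal for symmetric groups and cyclotomic Hecke algebras \cite{Ja,Do,BS}, which in effect supplies the finite dimensional step of our proof. The other is the theory of derivatives for $p$-adic $GL_N$ \cite{BZ}, put in Hecke algebra form by Chan and Savin \cite{CS}. There the highest derivative preserves irreducibility \cite{Ze} and unitarity \cite{Be}. We shall see that the same holds in type $\tilde C$ once the parameter is allowed to move.

We have two aims:
\\
1. To relate the module categories of $H_N$ at different boundary parameters, and in particular to reduce unequal parameters to equal ones.
\\
2. To carry the inductive indexing of simple modules in \cite{MGP} from the symplectic blob algebra to $H_N$.

Section~\ref{cat} collects some general facts on corners.
\\
Section~\ref{sym} finds generators for the corner of $y_r$ (Theorem~\ref{corner}).
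\\
Section~\ref{std} computes the effect of $y_r$ on generic induced modules.
\\
Section~\ref{rec} contains the main result, Theorem~\ref{main}, and the reduction to equal parameters, Theorem~\ref{equal}.
\\
Section~\ref{rep} treats simple modules. Its principal results are Theorem~\ref{der} on highest derivatives and the indexing Theorem~\ref{index}.

\subsection{Preliminary definitions}\label{defs}

Let $K$ be a commutative ring with units $q,u_1,u_2,v_1,v_2$. For $N\geq1$ the $K$-algebra $H=H_N$ has generators $T_0,\dots,T_N$, the braid relations of the Coxeter graph $\tilde C_N$ (none if $N=1$), and the relations
\[
(T_0-u_1)(T_0-u_2)=(T_i-q)(T_i+q^{-1})=(T_N-v_1)(T_N-v_2)=0
\]
for $0<i<N$. Put $H_0=K$. Since $T_0$ and $T_N$ can be rescaled, there are three essential parameters. The algebra obtained on replacing $u_1$ by $q^{-2j}u_1$ is written $H_N^{[j]}$. Put
\[
c=u_1u_2v_1v_2,\qquad c_j=q^{-2j}c .
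\]
Write $(\alpha_0,\beta_0)=(u_1,u_2)$, and $(\alpha_i,\beta_i)=(q,-q^{-1})$ for $0<i<N$.

Let $W_r=\langle s_0,\dots,s_{r-1}\rangle$ be the group of signed permutations of $1,\dots,r$. Its Hecke algebra $F_r=\langle T_0,\dots,T_{r-1}\rangle$ has basis $\{T_w\}$. Put $W=W_N$ and $F=F_N$. For $1\leq i\leq N$ define
\begin{equation}\label{LX}
\begin{split}
L_i&=T_{i-1}\cdots T_1T_0T_1\cdots T_{i-1},\\
X_i&=T_i^{-1}\cdots T_{N-1}^{-1}\,T_N\,T_{N-1}\cdots T_i\,L_i .
\end{split}
\end{equation}
The $L_i$ commute, $L_{r+1}$ commutes with $F_r$, and symmetric polynomials in $L_1,\dots,L_r$ are central in $F_r$.

We use the Bernstein presentation (\cite[\S3]{Lu}; see \cite[\S2]{BDDMP} for these generators). The $X_i$ generate a Laurent polynomial ring $\X$, and $\{T_w\mid w\in W\}$ is a basis of $H$ as a left and as a right $\X$-module. The group $W$ acts on $\X$ by permuting the variables and by $s_0X_1=cX_1^{-1}$. For $f\in\X$ and $0\leq i<N$,
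\begin{equation}\label{bern}
T_if=(s_if)T_i+\gamma_i\,(f-s_if),
\end{equation}
where the fractions $\gamma_i$ are given by
\begin{equation}\label{gam}
\gamma_0-\alpha_0=\frac{u_2(X_1-u_1v_1)(X_1-u_1v_2)}{X_1^2-c},\qquad
\gamma_i-\alpha_i=\frac{qX_i-q^{-1}X_{i+1}}{X_{i+1}-X_i}\quad(i>0).
\end{equation}
The ring $Z=\X^W$ consists of the symmetric polynomials in the $X_i+cX_i^{-1}$, and is central. Over an algebraically closed field every simple module is therefore finite dimensional, and $Z$ acts on it by a {\em central character}. For $m\leq N$ the elements $T_0,\dots,T_{m-1},X_1^{\pm1},\dots,X_m^{\pm1}$ generate a copy of $H_m$.

Finally put $B_m=H_m/(T_0-u_2)$ and $B_0=K$. This is the finite Hecke algebra of type $B$ on $T_1,\dots,T_m$. Neither $B_m$ nor the images of the $X_i$ in it depend on $u_1$. It is generated by $T_1,\dots,T_{m-1}$ and the $X_i$, so symmetric Laurent polynomials in the $X_i$ are central in it.

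\subsection{Summary of notations}

\noindent
$H_N$, $H_N^{[j]}$ \ affine Hecke algebra and its shifts, section~\ref{defs}\\
$F_r$, $B_m$ \ finite Hecke algebras at the two boundaries, section~\ref{defs}\\
$C(y)$ \ corner algebra, section~\ref{corners}\\
$y_r$, $\kappa_r$ \ symmetrizer and its eigenvalue, section~\ref{yr}\\
$\Delta(\mm,D)$ \ standard module, section~\ref{seg}\\
$y_\lambda$, $I_\lambda$, $P_j$ \ data for iterated derivatives, section~\ref{iter}\\
$k$ \ an algebraically closed field, throughout.

\section{Category theory preliminaries}\label{cat}

\subsection{Corner algebras}\label{corners}

Our symmetrizers are nilpotent at some parameter values, so we need corners for arbitrary elements. For $y$ in an algebra $A$ put
\[
C(y)=yA\cap Ay,\qquad (ay)*(yb)=ayb .
\]
This is an algebra with unit $y$. If $M$ is an $A$-module, then $g\in C(y)$ acts on $yM$ by $yv\mapsto gv$. If $y^2=\kappa y$ with $\kappa$ a unit, then $\epsilon=\kappa^{-1}y$ is idempotent and $g\mapsto\kappa^{-1}g$ identifies $C(y)$ with $\epsilon A\epsilon$.

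\begin{lem}\label{simple}
Let $L,L'$ be finite dimensional simple modules for a $k$-algebra $A$, with $yL\neq0$. Then $yL$ is a simple $C(y)$-module. If $yL\cong yL'$ then $L\cong L'$.
\end{lem}
\Proof If $yv\neq0$ then $yAyv=yL$, and $yAy\subseteq C(y)$. So $yL$ is simple. If $L\not\cong L'$, the density theorem gives $h\in A$ with $hL'=0$ and $yhyL\neq0$. Then $yhy\in C(y)$ kills $yL'$ but not $yL$. \Qed

\subsection{Subquotients and globalisation}\label{glob}

Call $B$ a {\em subquotient} of $A$ if $B\cong\epsilon(A/I)\epsilon$ for an ideal $I$ and an idempotent $\epsilon\in A/I$. Any quotient of such a $B$ is again a subquotient, because an ideal of $B$ is the $\epsilon$-corner of the ideal that it generates in $A/I$. Hence the relation is transitive.

We recall the standard consequences \cite[\S6.2]{Gr}. The globalisation functor
\[
G=(A/I)\epsilon\otimes_B-\;:\;B\mbox{-mod}\longrightarrow A\mbox{-mod}
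\]
is fully faithful. The localisation functor $V\mapsto\epsilon V$ on $A/I$-modules is exact, and $\epsilon G(M)\cong M$. It gives a bijection from the simple $A/I$-modules $L$ with $\epsilon L\neq0$ to the simple $B$-modules. For these $L$, and $V$ of finite length, $[V:L]=[\epsilon V:\epsilon L]$.

\section{Symmetrizers and the boundary shift}\label{sym}

In this section $K$ and the parameters are arbitrary.

\subsection{The symmetrizers $y_r$}\label{yr}

For $0\leq r\leq N$ define
\[
\sigma_r=\sum_{w\in S_r}q^{\ell(w)}T_w,\qquad
\pi_r=\prod_{i=1}^r(L_i-u_2),\qquad y_r=\sigma_r\pi_r,
\]
\[
\kappa_r=\prod_{i=0}^{r-1}(1+q^2+\dots+q^{2i})(q^{2i}u_1-u_2).
\]
Thus $y_0=1$ and $y_1=T_0-u_2$. Put $y_{N+1}=0$, and note that $y_{r+1}\in Fy_r$. Let $\omega(w)$ be the product of the $(-\beta_i)^{-1}$ over a reduced word for $w$. For $\Omega\subseteq W$ put $E_\Omega=\sum_{w\in\Omega}\omega(w)T_w$.

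\begin{lem}\label{ylem}
(i) $y_r=(-u_2)^rE_{W_r}$ and $y_r^2=\kappa_ry_r$.
\\
(ii) $Hy_r=\{h\in H\mid hT_i=\alpha_ih\mbox{ for }0\leq i<r\}$. The same holds with the sides exchanged, and with $F$ in place of $H$.
\\
(iii) For $r<N$,
\[
(L_{r+1}-q^{-2}u_1)(L_{r+1}-u_2)\,y_r=u_1(1-q^{-2})\,y_{r+1}.
\]
\end{lem}
\Proof An element $h=\sum f_wT_w$, with $f_w\in\X$, satisfies $hT_i=\alpha_ih$ exactly when $f_w/\omega(w)$ is constant on each pair $\{w,ws_i\}$. This proves (ii) with $E_{W_r}$ in place of $y_r$.

Since $\pi_r$ is central in $F_r$, and $\pi_rT_0=u_1\pi_r$ for $r\geq1$, we have $y_rT_i=\alpha_iy_r$ for $i<r$. So $y_r$ is a scalar multiple of $E_{W_r}$. A product of distinct $L_i$ is the basis element of the corresponding sign change. Hence the coefficient of $1$ in $y_r$ is $(-u_2)^r$. Evaluating the character $T_i\mapsto\alpha_i$ on $y_r$ gives $\kappa_r$. This proves (i) and (ii).

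For (iii), note that $(L_{r+1}-u_2)y_r=\sigma_r\pi_{r+1}$. On $F_{r+1}\pi_{r+1}$ the generator $T_0$ acts as $u_1$, so $L_{r+1}$ acts as
\[
u_1T_r\cdots T_1T_1\cdots T_r=u_1\Big(1+(q-q^{-1})\sum_{i=1}^rT_{(i,r+1)}\Big).
\]
Now $T_{(i,r+1)}\sigma_r=q^{r-i}T_i\cdots T_r\sigma_r$, and these elements sum to $q^{-1}(\sigma_{r+1}-\sigma_r)$. Therefore
$L_{r+1}\sigma_r\pi_{r+1}=u_1\big(q^{-2}\sigma_r+(1-q^{-2})\sigma_{r+1}\big)\pi_{r+1}$. \Qed

For $r<N$ the elements
\begin{equation}\label{hat}
L_{r+1},\;T_{r+1},\;\dots,\;T_N
\end{equation}
commute with $F_r$ and satisfy the braid relations of $\tilde C_{N-r}$. Let $\hat H$ be the subalgebra generated by them and their inverses. For $r=N$ put $\hat H=K$. Lemma~\ref{ylem}(iii) and (\ref{LX}) give the following.

\begin{co}\label{act}
If $M$ is an $H_N$-module with $y_{r+1}M=0$, then $y_rM$ is an $H^{[1]}_{N-r}$-module, with the generators acting by (\ref{hat}). The elements $L_i,X_i$ of $H^{[1]}_{N-r}$ act as $L_{r+i},X_{r+i}$. \Qed
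\end{co}

\subsection{Algebra localisation}

Fix $r$ and put $\OO=K[X_{r+1}^{\pm1},\dots,X_N^{\pm1}]\subseteq\hat H$. The next proof is a leading term argument, like the one for the Satake isomorphism, which is the case $r=N$.

\begin{pr}\label{span}
The corner $C(y_r)$ is spanned by the elements $zaE_\Omega b$, where $z\in Z$, $a,b\in\OO$, and $\Omega$ is a $(W_r,W_r)$-double coset in $W$. Its formation commutes with change of the ground ring.
\end{pr}
\Proof By Lemma~\ref{ylem}(ii), $C(y_r)$ consists of the $h$ with
\[
T_ih=hT_i=\alpha_ih\qquad(0\leq i<r).
\]
The listed elements satisfy this. Conversely let $h=\sum f_xT_x$ be a nonzero solution, and let $w$ have maximal length subject to $f_w\neq0$.

The condition on the right gives $ws_i<w$ for $i<r$. If $s_iw>w$, then by (\ref{bern}) the coefficient of $T_{s_iw}$ is $s_if_w\neq0$ in $T_ih$, but is zero in $h$. So also $s_iw<w$ for $i<r$, and $w$ is the longest element of its double coset $\Omega$. In terms of signed permutations,
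\[
0>w(1)>\dots>w(r),\qquad 0>w^{-1}(1)>\dots>w^{-1}(r).
\]
The sets $\{i\leq r:|w(i)|\leq r\}$ and $\{i\leq r:|w^{-1}(i)|\leq r\}$ are thus initial intervals, and $|w|$ maps the first increasingly onto the second. So there is a $j=j(w)\leq r$ with
\begin{equation}\label{jw}
w(i)=-i\quad(1\leq i\leq j),\qquad |w^{-1}(i)|>r\quad(j<i\leq r).
\end{equation}

We claim that $f_w$ is $W_j$-invariant. Let $0\leq i<j$. By (\ref{jw}), $w'=ws_i$ equals $s_iw$. By the condition on the right, the part of $h$ supported on $\{w,w'\}$ is $f_w(T_i-\beta_i)T_{w'}$. Left multiplication by $T_i$ preserves both $\X T_w+\X T_{w'}$ and the $\X$-span of the other basis elements. The condition on the left therefore gives
\[
0=(T_i-\alpha_i)f_w(T_i-\beta_i)=(\gamma_i-\alpha_i)(f_w-s_if_w)(T_i-\beta_i).
\]
The numerators in (\ref{gam}) are not zero divisors in $\X$, so $s_if_w=f_w$, as claimed.

Write $x_i=X_i+cX_i^{-1}$. The ring $\X^{W_j}$ is generated by the $X_i^{\pm1}$ with $i>j$ and the coefficients of
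\[
\prod_{i\leq j}(1+tx_i)=\prod_{i\leq N}(1+tx_i)\Big/\prod_{i>j}(1+tx_i).
\]
So it is generated by $Z$ and the $X_i^{\pm1}$ with $i>j$. These variables lie in $\OO$ if $i>r$, and in $w(\OO)$ if $i\leq r$, by (\ref{jw}). Hence $f_w$ is a sum of products $za\,w(b)$ with $z\in Z$ and $a,b\in\OO$. On the other hand
\[
zaE_\Omega b=\omega(w)\,za\,w(b)\,T_w+\mbox{shorter terms}.
\]
Subtracting such elements from $h$ removes $w$ from its support and introduces only shorter terms. Induction proves the first assertion.

The argument also gives a basis. For each longest representative $w$, and each $f$ in a basis of $\X^{W_{j(w)}}$, choose an element of $C(y_r)$ with leading term $fT_w$. For the $f$ we may take monomial symmetric functions in $x_1,\dots,x_j$ times monomials in the remaining variables. These choices survive any change of ring, which proves the second assertion. \Qed

\begin{theo}\label{corner}
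For every $0\leq r\leq N$,
\[
C(y_r)\;\subseteq\;Z\hat H\,y_r+Hy_{r+1}H .
\]
\end{theo}
\Proof We may assume $r\geq1$. Each $E_\Omega$ lies in $y_rF\cap Fy_r$. By Proposition~\ref{span} it is enough to prove
\begin{equation}\label{fin}
y_rF\cap Fy_r\subseteq\hat Hy_r+Fy_{r+1}F .
\end{equation}

We use the Murphy basis of $F$ \cite[Theorem 3.26]{DJM}. Up to units its elements are $m_{\mathfrak{st}}=T^*_{d(\mathfrak s)}m_\nu T_{d(\mathfrak t)}$. Here $\mathfrak s,\mathfrak t$ are standard tableaux whose shape is a bipartition $\nu=(\nu^{(1)},\nu^{(2)})$ of $N$. The permutation $d(\mathfrak t)$ takes the row reading tableau to $\mathfrak t$, and $*$ is the antiautomorphism fixing the $T_i$. The element $m_\nu$ is the product of $\pi_{|\nu^{(1)}|}$ and the type-$A$ symmetrizers of the rows.

By \cite[Theorem 4.14]{DJM}, $m_\mu F$ lies in the span of those $m_{\mathfrak{st}}$ for which $\mathfrak s$ gives a semistandard tableau of type $\mu$. For $\mu=((r),(1^{N-r}))$ we have $m_\mu=y_r$, and the condition forces $1,\dots,r$ into the first row of the first component of $\mathfrak s$. Applying $*$, we see that an element of $y_rF\cap Fy_r$ involves only $m_{\mathfrak{st}}$ for which both tableaux have this property.

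If that row has length greater than $r$, then $m_\nu\in Fy_{r+1}F$. If it has length $r$, then $m_\nu\in\hat Hy_r$, and $d(\mathfrak s),d(\mathfrak t)$ fix $1,\dots,r$. So $m_{\mathfrak{st}}\in\hat Hy_r$. This proves (\ref{fin}). \Qed

\section{Standard modules}\label{std}

\subsection{Segments}\label{seg}

A {\em segment} is a pair $(b,\ell)$ with $b$ a unit and $\ell\geq1$. Its {\em letters} are, in order,
\[
q^{2(\ell-1)}b,\;\dots,\;q^2b,\;b .
\]
Let $\mm=((b_1,\ell_1),\dots,(b_r,\ell_r))$ be a list of segments, let $D$ be a $B_m$-module, and put $N=m+\sum\ell_i$. Divide $1,\dots,N$ into consecutive intervals of sizes $m,\ell_1,\dots,\ell_r$. Let $\mathcal P\subseteq H_N$ be generated by $\X$ and the $T_i$ belonging to the parabolic subgroup $W_{\mathcal P}=W_m\times\prod S_{\ell_i}$.

Make $D$ a $\mathcal P$-module as follows. The subalgebra $H_m$ acts through $B_m$. On the interval of a segment the $T_i$ act as $-q^{-1}$, and the $X_i$ act by its letters. The {\em standard module} is
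\[
\Delta(\mm,D)=H_N\otimes_{\mathcal P}D .
\]
We write $\Delta^{[j]}(\mm,D)$ for the same construction over $H_N^{[j]}$. Let $\mm^-$ be obtained by replacing each $(b_i,\ell_i)$ by $(b_i,\ell_i-1)$ and discarding empty segments.

\subsection{Localisation of generic standard modules}

\begin{pr}\label{leib}
Let the parameters lie in $k$, and let $D$ be a finite dimensional $B_m$-module over $k$. Let $b_1,\dots,b_r$ be indeterminates, and extend scalars to $\KK=k(b_1,\dots,b_r)$. Then $y_{r+1}\Delta(\mm,D)=0$, and there is an isomorphism of $H^{[1]}_{N-r}$-modules, natural in $D$,
\[
y_r\,\Delta(\mm,D)\;\cong\;\Delta^{[1]}(\mm^-,D).
\]
\end{pr}
\Proof Put $\Delta=\Delta(\mm,D)=\bigoplus_dT_d\otimes D$, where $d$ runs over the minimal representatives of $W/W_{\mathcal P}$. By (\ref{bern}), $\X$ acts triangularly on this sum. Each eigenvalue of each $X_p$ lies in $k^\times$ or in some $k^\times b_i^{\pm1}$. Give it the {\em type} $0$ or $\pm i$ accordingly. Collecting generalised weight spaces by their sequences of types gives $\Delta=\bigoplus_\tau\Delta_\tau$. Here $\tau$ runs over the $W$-orbit of
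\[
\tau^0=(0^m,1^{\ell_1},\dots,r^{\ell_r}).
\]
The stabiliser of $\tau^0$ is $W_{\mathcal P}$. So each $\Delta_\tau$ has dimension $\dim D$, and $\Delta_{\tau^0}=1\otimes D$.

We use the intertwiners $\Phi_i=T_i-\gamma_i$. They satisfy the braid relations and $\Phi_if=(s_if)\Phi_i$, and $\Phi_i^2=(\gamma_i-\alpha_i)\,s_i(\gamma_i-\alpha_i)$ \cite[\S5]{Lu}. Suppose $s_i\tau\neq\tau$. The eigenvalues on $\Delta_\tau$ of $X_i/X_{i+1}$ (or of $X_1$, if $i=0$) are then transcendental over $k$. So $\Phi_i$ is a well defined isomorphism $\Delta_\tau\to\Delta_{s_i\tau}$. In particular:
\begin{equation}\label{meets}
\mbox{every nonzero submodule of $\Delta$ meets $1\otimes D$.}
\end{equation}

Each $d$ gives an isomorphism $\Phi_d:\Delta_{\tau^0}\to\Delta_{d\tau^0}$. If $ds_i=s_jd$ with $s_i\in W_{\mathcal P}$, then $\Phi_d\Phi_i=\Phi_j\Phi_d$ and $d\gamma_i=\gamma_j$, so $\Phi_dT_i=T_j\Phi_d$. By Deodhar's lemma every $s_j$ fixing $d\tau^0$ arises in this way. Hence on $\Delta_\tau$ we have
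\begin{equation}\label{local}
T_0=u_2\ \mbox{ if }\tau_1=0,\qquad T_1=-q^{-1}\ \mbox{ if }\tau_1=\tau_2\neq0 .
\end{equation}

For $i<p$ we have $y_p\Phi_i=y_p(\alpha_i-\gamma_i)$. So $y_p\Delta_\tau$ depends only on the $W_p$-orbit of $\tau$. Also $y_p\in H(T_i-\beta_i)$ for $i<p$. By (\ref{local}), $y_p\Delta_\tau=0$ unless $|\tau_1|,\dots,|\tau_p|$ are nonzero and distinct. Thus $y_{r+1}\Delta=0$, and $y_r\Delta$ is the sum of the spaces $y_r\Delta_{(1,\dots,r,\tau')}$, with $\tau'$ in the $W_{N-r}$-orbit of
\[
\tau^-=(0^m,1^{\ell_1-1},\dots,r^{\ell_r-1}).
\]
It follows that
\begin{equation}\label{dim}
\dim y_r\Delta\leq\dim\Delta^{[1]}(\mm^-,D).
\end{equation}

Now let $\tau=(1,\dots,r,\tau^-)$ and $U=\Delta_\tau=\Phi_d(1\otimes D)$. This $d$ moves the first letter of each segment to the front, and keeps the other positions in order. The map $y_r$ is injective on $U$. Indeed $W_r$ acts freely on the orbit of $\tau$. So if $w_0$ is its longest element and $v\in U$, the component of $y_rv$ of type $w_0\tau$ is a unit multiple of $\Phi_{w_0}v$.

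Suppose $m\geq1$. The kernel of $\pi_{r+1}$ on $\Delta$ is $F_{r+1}$-stable. By (\ref{local}) it contains each summand whose type begins with $0$. Since $\Phi_i\Delta_{\tau'}\subseteq T_i\Delta_{\tau'}+\Delta_{\tau'}$, it contains the summands for the whole $W_{r+1}$-orbit of such a type, and so contains $U$. Hence $(L_{r+1}-u_2)y_rU=\sigma_r\pi_{r+1}U=0$.

The elements $X_{r+i}$ and $T_{r+i}$, for $i\geq1$, commute with $y_r$. Together with the properties of $\Phi_d$, this shows that $y_r\Phi_d:D\to y_rU$ is an isomorphism for the parabolic subalgebra that defines $\Delta^{[1]}(\mm^-,D)$. It induces a homomorphism $\Delta^{[1]}(\mm^-,D)\to y_r\Delta$, natural in $D$. This is injective by (\ref{meets}), applied to its source, and so bijective by (\ref{dim}). \Qed

\section{Recollement and change of parameters}\label{rec}

\subsection{The embedding theorem}

Theorem~\ref{corner} leaves the centre as a source of extra generators. When $N=2r$ we can remove them without losing any of $H_r^{[1]}$.

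\begin{theo}\label{main}
Let $K$ and the parameters be arbitrary, and consider $y_n\in H_{2n}$. There is a surjective algebra homomorphism
\[
C(y_n)\longrightarrow H_n^{[1]},\qquad
L_{n+1}y_n\mapsto T_0,\quad T_{n+i}\,y_n\mapsto T_i\quad(1\leq i\leq n).
\]
If $\kappa_n$ is a unit, then $H_n^{[1]}$ is a subquotient of $H_{2n}$. In particular $H_n^{[1]}$-mod is then fully embedded in $H_{2n}$-mod.
\end{theo}
\Proof By Proposition~\ref{span} it is enough to construct the map over
$R=\mathbb Z[q^{\pm1},u_1^{\pm1},u_2^{\pm1},v_1^{\pm1},v_2^{\pm1}]$.
Let $k$ be an algebraic closure of its field of fractions. Apply Proposition~\ref{leib} with $m=0$, $D=k$ and $\mm=((b_1,2),\dots,(b_n,2))$. We obtain an $H_{2n}$-module $\Delta$, killed by $y_{n+1}$, with
\[
y_n\Delta\cong H_n^{[1]}\otimes_{R[X_1^{\pm1},\dots,X_n^{\pm1}]}\KK,\qquad X_i\mapsto b_i .
\]
The $b_i$ are algebraically independent, so $h\mapsto h\otimes1$ is injective. Thus the $R$-algebra $H_n^{[1]}$ acts faithfully on $y_n\Delta$.

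An element $z\in Z$ acts on $\Delta$ by the scalar
\[
z(q^2b_1,\,b_1,\;\dots,\;q^2b_n,\,b_n).
\]
This Laurent polynomial over $R$ is symmetric in the $b_i$. The substitution $b_i\mapsto c_1/b_i$ sends the pair $(q^2b_i,\,b_i)$ to $(c/b_i,\;c/(q^2b_i))$, so it too leaves the polynomial unchanged. Hence $z$ acts on $y_n\Delta$ as a central element of $H_n^{[1]}$ does.

By Theorem~\ref{corner}, the image of $C(y_n)$ in $\mathrm{End}_\KK(y_n\Delta)$ is therefore exactly the image of $H_n^{[1]}$. By faithfulness this gives the homomorphism. The remaining statements follow from section~\ref{cat}. \Qed

\subsection{Reduction to equal parameters}

For $a,b\in\mathbb Z$ let $\HH_n(a,b)$ be the algebra $H_n$ with
\[
(u_1,u_2)=(q^a,-q^{-a}),\qquad(v_1,v_2)=(q^b,-q^{-b}).
\]
The equal parameter algebra is $\HH_n(1,1)$. Over $\mathbb C$, with $q^2$ the order of the residue field, it is the Iwahori--Hecke algebra of $p$-adic $Sp_{2n}$.

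\begin{theo}\label{equal}
Let $K$ be a field of characteristic other than $2$, and suppose that $q$ is not a root of unity. For all integers $a,b,a',b'$, the algebra $\HH_n(a,b)$ is a subquotient of $\HH_N(a',b')$, where $N=2^{|a-a'|+|b-b'|}\,n$.

In particular $\HH_n(a,b)$-mod is fully embedded in the module category of an equal parameter algebra, and its composition multiplicities are among those of that algebra.
\end{theo}
\Proof In the shift of $\HH_n(a,b)$ the generator $T_0$ has eigenvalues $q^{a-2}$ and $-q^{-a}$. Rescaling it by $q$ identifies this algebra with $\HH_n(a-1,b)$. The hypotheses give $\kappa_n\neq0$, so $\HH_n(a-1,b)$ is a subquotient of $\HH_{2n}(a,b)$.

The map $T_0\mapsto-T_0$ gives $\HH_n(a,b)\cong\HH_n(-a,b)$. So $\HH_n(a+1,b)$ is a subquotient of $\HH_{2n}(a,b)$ as well. Reversing the Coxeter graph exchanges $a$ and $b$. Now use the transitivity noted in section~\ref{glob}. \Qed

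The proof needs only that $-1$ is not a power of $q^2$, and that $1+q^2+\dots+q^{2i}\neq0$ for $i<N/2$. So it also applies when $q^2$ has sufficiently large odd order.

\subsection{The blob version}

Take $(u_1,u_2)=(q_0,-q_0^{-1})$. In the symplectic blob quotient of \cite[\S6]{MGP}, $y_1$ becomes the left blob and $y_2$ becomes zero. The left boundary weights there are
\[
\delta_L=q_0+q_0^{-1},\qquad\kappa_L=q_0q^{-1}+qq_0^{-1}.
\]
By Lemma~\ref{ylem}(iii) the element $-qL_2$ acts on the corner of the blob with eigenvalues $q/q_0$ and $-q_0/q$. So $q_0$ is replaced by $q/q_0$, which exchanges $\delta_L$ and $\kappa_L$. This is the change of parameters found in \cite{MGP}, and it is the case $r=1$ of our shift.

\section{Representation theory of $H_N$}\label{rep}

In this section $K=k$.

\subsection{General results: the highest derivative}

The {\em level} of a simple module $L$ is the largest $r$ with $y_rL\neq0$. Its {\em highest derivative} is the $H_{N-r}^{[1]}$-module $L^-=y_rL$. For $k=\mathbb C$ and real parameters, call a module {\em unitary} if it has a positive definite Hermitian form for which all the $T_i$ are self-adjoint.

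\begin{theo}\label{der}
Let the parameters and the characteristic be arbitrary, and let $L$ be a simple $H_N$-module.
\\
(i) $L^-$ is simple.
\\
(ii) $L$ is determined by its level, its central character and $L^-$.
\\
(iii) If $L$ is unitary then so is $L^-$.
\end{theo}
\Proof The ideal $Hy_{r+1}H$ kills $L$, and $Z$ acts by scalars. By Theorem~\ref{corner}, each element of $C(y_r)$ acts on $y_rL$ as an element of $H_{N-r}^{[1]}$, and this element can be chosen to depend on $L$ only through its central character. So (i) and (ii) follow from Lemma~\ref{simple}. For (iii), restrict the form to $y_rL$ and note that the elements (\ref{hat}) are self-adjoint. \Qed

The derivative also matches decomposition numbers at the two parameter values.

\begin{pr}\label{mult}
Let $\mm$ consist of $r$ segments over $k$, let $D$ be simple, and suppose $\kappa_r\neq0$. Then $L\mapsto L^-$ is a bijection from the composition factors of $\Delta(\mm,D)$ of level $r$ to all composition factors of $\Delta^{[1]}(\mm^-,D)$, and
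\[
[\Delta(\mm,D):L]=[\Delta^{[1]}(\mm^-,D):L^-].
\]
\end{pr}
\Proof Form both standard modules over $A=k[b_1^{\pm1},\dots,b_r^{\pm1}]$. They are free over $A$, so $y_{r+1}$ kills $\Delta_A(\mm,D)$ by Proposition~\ref{leib}. Since $\kappa_r\neq0$, the submodule $y_r\Delta_A(\mm,D)$ is a direct summand over $A$, and its formation commutes with specialisation. Over $\KK$ it becomes isomorphic to $\Delta_A^{[1]}(\mm^-,D)$. Each element of $H^{[1]}_{N-r}$ thus has the same characteristic polynomial on both. By the Brauer--Nesbitt theorem their specialisations have the same composition factors.

The functor $y_r$ is exact, and $Z$ acts by scalars on $\Delta(\mm,D)$. Theorem~\ref{der} now gives the result. \Qed

\subsection{Iterated derivatives}\label{iter}

Let $\lambda=(\lambda_1,\dots,\lambda_l)$ be a composition with $|\lambda|\leq N$, padded with zeros. Put $a_j=\lambda_1+\dots+\lambda_j$ and $m=N-|\lambda|$. Call $\{a_{j-1}+1,\dots,a_j\}$ the $j$-th {\em block}. Let $\sigma_\lambda$ be the product of the type-$A$ symmetrizers of the blocks, and put
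\[
y_\lambda=\sigma_\lambda\,\pi_{|\lambda|}.
\]
This is the product of the commuting elements $y_{\lambda_j}$, each written in the generators for its own block. Rearranging $\lambda$ conjugates $y_\lambda$ by some $T_w$ with $w\in S_{|\lambda|}$.

Order compositions lexicographically. For a partition $\lambda$ let $I_\lambda$ be the ideal generated by the $y_\nu$ with $\nu>\lambda$ and $|\nu|\leq N$. The compositions $\nu=(\lambda_1,\dots,\lambda_{j-1},\lambda_j+1)$ already suffice to generate it. So if $I_\lambda M=0$ we can apply Corollary~\ref{act} $l$ times, and the result $y_\lambda M$ is a $B_m$-module. On it $y_\lambda$ acts by the scalar
\[
\kappa_\lambda=\prod_{j=1}^l\;\prod_{i=0}^{\lambda_j-1}(1+q^2+\dots+q^{2i})(q^{2(i-j+1)}u_1-u_2).
\]

For a simple module $L$, take highest derivatives until the level is $0$. The successive levels form the {\em shape} $\lambda$ of $L$. It is the largest composition with $y_\lambda L\neq0$, and so is a partition. By Theorem~\ref{der}, $D(L)=y_\lambda L$ is a simple $B_m$-module.

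The central characters met along the way are recorded by
\[
Z_j(t)=\prod_{i>a_j}(1-tX_i)(1-tc_jX_i^{-1}),\qquad0\leq j\leq l+1 .
\]
For $j\leq l$ the coefficients of $Z_j$ generate the ring $Z$ of $H^{[j]}_{N-a_j}$. Those of $Z_{l+1}$ are central in $B_m$. So if $I_\lambda M=0$, they all act on $y_\lambda M$ and commute with $B_m$.

We repackage them. For $1\leq j\leq l$ put $n_j=\lambda_j-\lambda_{j+1}$ and $\xi_j(X)=X+c_{j-1}X^{-1}$. Define $p_{j,d}\in\X$ by
\begin{equation}\label{P}
P_j(s)=\frac{\prod_{i\in\mathrm{block}\,j}\,(s-\xi_j(X_i))}
{\prod_{i\in\mathrm{block}\,j+1}(s-\xi_j(q^2X_i))}
=s^{n_j}\Big(1+\sum_{d\geq1}p_{j,d}\,s^{-d}\Big).
\end{equation}
Using $q^2c_{j+1}=c_j$ and cancelling factors, we find
\begin{equation}\label{PZ}
t^{n_j}P_j(t^{-1}+c_{j-1}t)=\frac{Z_{j-1}(t)\,Z_{j+1}(q^2t)}{Z_j(t)\,Z_j(q^2t)} .
\end{equation}
So the $p_{j,d}$ are polynomials in the coefficients of the $Z_i$. For $L$ simple of shape $\lambda$ they act on $D(L)$ by scalars, and (\ref{P}) defines a series $P_j(L)$ over $k$.

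\begin{co}\label{inj}
For all parameters, a simple module $L$ is determined by its shape, the series $P_j(L)$, and $D(L)$.
\end{co}
\Proof The module $D(L)$ determines the values of $Z_l$ and $Z_{l+1}$. Then (\ref{PZ}) determines those of $Z_{l-1},\dots,Z_0$ in turn. Apply Theorem~\ref{der}(ii) repeatedly. \Qed

Say that $\mm$ has {\em shape} $\lambda$ if it has $n_j$ segments of length $j$, for each $j$.

\begin{lem}\label{top}
In the setting of Proposition~\ref{leib}, let $\mm$ have shape $\lambda$. Then $I_\lambda\Delta(\mm,D)=0$, and $y_\lambda\Delta(\mm,D)\cong\KK\otimes D$ naturally in $D$. On this space
\begin{equation}\label{Pstd}
P_j(s)=\prod_{i\,:\,\ell_i=j}(s-\xi_j(b_i)).
\end{equation}
\end{lem}
\Proof The first two statements follow by iterating Proposition~\ref{leib}. A central element acts on an induced module through its action on the inducing module. By naturality, each $Z_i$ therefore acts on $\KK\otimes D$ by the following substitution: the variables of block $j$ become the $j$-th letters of the segments of length at least $j$, and the last $m$ variables act on $D$. By (\ref{PZ}) the same substitution computes $P_j$. The $j$-th letter of a segment is $q^2$ times the next one. So the segments longer than $j$ cancel in (\ref{P}). \Qed

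\subsection{An index set for simple modules}

Let $e\leq\infty$ be the least positive integer with $1+q^2+\dots+q^{2e-2}=0$. In this subsection $\lambda$ is a partition with $|\lambda|\leq N$, and we assume
\begin{equation}\label{hyp}
u_1\neq q^{2d}u_2\quad(|d|<N),\qquad\lambda_1+\lambda_2<e .
\end{equation}
Then $\kappa_\lambda\neq0$. There is no further condition on the characteristic, and none on $v_1,v_2$.

\begin{pr}\label{poly}
Assume (\ref{hyp}). If $L$ is simple of shape $\lambda$, then each $P_j(L)$ is a polynomial.
\end{pr}
\Proof This is proved in Appendix~\ref{app}. \Qed

The $P_j$ play the part that Drinfeld polynomials play in type $A$ \cite{CP}.

\begin{theo}\label{index}
Assume (\ref{hyp}). The map $L\mapsto(P_1(L),\dots,P_l(L);D(L))$ is a bijection from the simple $H_N$-modules of shape $\lambda$ to the tuples consisting of monic polynomials of degrees $n_1,\dots,n_l$ and a simple $B_{N-|\lambda|}$-module.

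The module with polynomials (\ref{Pstd}) and last entry $D$ occurs once in $\Delta(\mm,D)$. All other composition factors have smaller shape.
\end{theo}
\Proof The map is well defined by Proposition~\ref{poly}, and injective by Corollary~\ref{inj}. Any tuple of monic polynomials has the form (\ref{Pstd}) for suitable $b_i\in k^\times$. So it remains to prove the second paragraph of the statement.

Form the standard module over $k[b_1^{\pm1},\dots,b_r^{\pm1}]$, where $r=\lambda_1$. By Lemma~\ref{top} it is killed by $I_\lambda$, and $\kappa_\lambda^{-1}y_\lambda$ projects it onto a summand of rank $\dim D$. That summand satisfies (\ref{Pstd}) and is killed by the annihilator of $D$ in $B_m$. These properties survive specialisation of the $b_i$. Since $D$ is simple, we get $y_\lambda\Delta(\mm,D)\cong D$ over $k$.

The functor $y_\lambda$ is exact on modules killed by $I_\lambda$. So exactly one composition factor survives it, and that factor has shape $\lambda$ and the required data. The others are killed by $I_\lambda$ and by $y_\lambda$, so have smaller shape. \Qed

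If $e>N$ the theorem covers every simple module. If in addition $k=\mathbb C$ and $B_N$ is semisimple, the index set is a union of affine spaces of dimension $\lambda_1$, one for each triple of partitions $(\lambda,\mu,\nu)$ of total size $N$. This is the extended quotient of $(\mathbb C^\times)^N$ by $W$, in agreement with \cite{So} for positive parameters.

\subsection{Low rank examples}

Let $N=1$ and $u_1\neq u_2$. The simple modules of empty shape are those with $T_0=u_2$. For each $x\in k$ there is one further simple module, with $P_1=s-x$. It is one dimensional when $x$ is $u_1v_1+u_2v_2$ or $u_1v_2+u_2v_1$, and two dimensional otherwise.

Some condition like (\ref{hyp}) is necessary. If $u_1=u_2$ and $v_1=v_2$, the only simple module with $X_1+cX_1^{-1}=2u_1v_1$ has $T_0=u_2$. The label $P_1=s-2u_1v_1$ then does not occur.

Let $N=2$, with generic parameters. The single segment $(b,2)$ gives a standard module of dimension $4$. Applying $y_1$ gives a two dimensional $H_1^{[1]}$-module, which is reducible exactly when $b=u_2v_i$ or $q^2b=u_1v_i$ for some $i$. By Proposition~\ref{mult}, these are exactly the values at which the standard module has two composition factors of level $1$.

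\section{Discussion}

Theorems~\ref{corner} and~\ref{der}, Corollary~\ref{inj} and the homomorphism of Theorem~\ref{main} hold for all parameters. The full embedding needs $\kappa_n$ to be a unit, just as the embedding in \cite{MGP} needs $\delta_L=\kappa_1$ to be one. When $\kappa_n=0$ we do not know whether $H_n^{[1]}$ is a subquotient of some $H_N$. Nor have we determined which labels occur when (\ref{hyp}) fails.

Shortening every segment by one resembles the column removal of Kraft and Procesi \cite{KP}, which exchanges orthogonal and symplectic nilpotent orbits. It would be interesting to know whether, over $\mathbb C$, the highest derivative is induced by a graded form of their equivalence of singularities.

\appendix
\section{Proof of Proposition~\ref{poly}}\label{app}

We compare traces on standard modules with the size of the cocentre $\bar H=H/[H,H]$. The idea of playing the cocentre against induced modules in this way comes from \cite{HN,CH}. Until the last step assume $e>N$, so that $\kappa_\nu\neq0$ for every partition $\nu$ with $|\nu|\leq N$.

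\medskip\noindent{\bf An upper bound.}
Let $H_{\leq d}$ be spanned by the words in the generators that contain $T_N$ at most $d$ times, and let $\bar H_{\leq d}$ be its image in $\bar H$. Note that $X_i^{\pm1}\in H_{\leq1}$. The {\em degree} of an element of the affine Weyl group is the number of letters $s_N$ in a reduced word for it. Then $H_{\leq d}$ is spanned by the $T_w$ of degree at most $d$.

He and Nie \cite[\S2]{HN} prove two facts about a conjugacy class in an affine Weyl group. Every element can be carried to one of minimal length by conjugations by simple reflections, none of which increases the length. Any two elements of minimal length are strongly conjugate, so their basis elements have the same image in $\bar H$.

If $\ell(sws)=\ell(w)$, then $w$ and $sws$ have the same degree, and $T_w=T_{sws}$ in $\bar H$. If $\ell(sws)<\ell(w)$, then $T_w$ is equal in $\bar H$ to a combination of $T_{sw}$ and $T_{sws}$, whose degrees are no larger. By induction on length, $\dim\bar H_{\leq d}$ is at most the number of classes containing an element of degree at most $d$.

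The affine Weyl group is $D_\infty\wr S_N$. Here $D_\infty$ is generated by involutions $\rho,\rho'$, which correspond to $s_0,s_N$. A class is given by a cycle type with a class of $D_\infty$ attached to each cycle. The classes of $D_\infty$ are those of $1,\rho,\rho'$ and $(\rho\rho')^i$ for $i\geq1$. Their elements need at least $0,0,1$ and $i$ letters $\rho'$ respectively. So $\dim\bar H_{\leq d}$ is at most the sum of the coefficients of $x^Nz^0,\dots,x^Nz^d$ in
\begin{equation}\label{gf}
\prod_{j\geq1}\Big(\frac1{(1-x^j)(1-x^jz)}\prod_{i\geq0}\frac1{1-x^jz^i}\Big).
\end{equation}

\noindent{\bf A basis of $\bar H$.}
By \cite[\S\S3.4, 8.2]{GP}, the cocentre $\bar B_m$ has a basis of elements $T_w$, one for each signed cycle type. They can be chosen so that the boundary generator occurs once for each negative cycle. Consider the elements
\begin{equation}\label{elts}
f\,T_w\,y_\nu\in H .
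\end{equation}
Here $\nu$ is a partition with $m=N-|\nu|\geq0$. The element $T_w$ is one of those just chosen, written in $T_{|\nu|+1},\dots,T_N$. The factor $f$ is a monomial in those $p_{j,d}$ attached to $\nu$ that have $d\leq\nu_j-\nu_{j+1}$.

Give $p_{j,d}$ weight $d$, and give $T_w$ its number of negative cycles as weight. An element (\ref{elts}) of weight $d$ lies in $H_{\leq d}$. Euler's identity
\[
\sum_{a\geq0}\frac{x^{ja}}{(1-z)\cdots(1-z^a)}=\prod_{i\geq0}\frac1{1-x^jz^i}
\]
shows that the elements (\ref{elts}), counted by rank and weight, have generating function (\ref{gf}). So they form a basis of $\bar H$ as soon as they are independent there.

For each $\nu$ take generic segments $\mm$ of shape $\nu$, and take $D=B_m$. Then $\Delta(\mm,B_m)$ is a free right $\KK\otimes B_m$-module of finite rank. The matrix trace over this ring gives a $k$-linear map
\[
\Tr_\nu:\bar H\longrightarrow\KK\otimes\bar B_m .
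\]
By Lemma~\ref{top} it vanishes on $I_\nu$, and hence on the elements (\ref{elts}) attached to larger partitions. The same lemma shows that $\kappa_\nu^{-1}y_\nu$ projects onto a summand isomorphic to the bimodule $\KK\otimes B_m$. So
\[
\Tr_\nu(fT_wy_\nu)=\kappa_\nu\,f(b)\otimes T_w ,
\]
where $f(b)$ is computed from (\ref{Pstd}). Up to sign, the values of the permitted $p_{j,d}$ are elementary symmetric functions in disjoint sets of algebraically independent elements. These traces are therefore linearly independent over $k$.

It follows that a nontrivial combination of the elements (\ref{elts}) has nonzero image under $\Tr_\nu$, where $\nu$ is the least partition occurring in it. So the elements (\ref{elts}) form a basis of $\bar H$.

\medskip\noindent{\bf The case $e>N$.}
Let $L$ be simple of shape $\lambda$, and let $d>n_j$. Choose $h\in\langle T_{|\lambda|+1},\dots,T_N\rangle$ with trace $1$ on $D(L)$, and put $g=p_{j,d}\,h\,y_\lambda$.

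For $\nu<\lambda$ we have $g\in I_\nu$, so $\Tr_\nu(g)=0$. Also $\Tr_\lambda(g)=0$, because (\ref{Pstd}) is a polynomial. By the previous paragraph, the expansion of $g$ in our basis involves only partitions greater than $\lambda$. Hence $g\in I_\lambda+[H,H]$, and $g$ has trace zero on $L$. But this trace is $\kappa_\lambda$ times the value of $p_{j,d}$ on $D(L)$. So that value is zero, and $P_j(L)$ is a polynomial.

\medskip\noindent{\bf The general case.}
Now assume only (\ref{hyp}). Fix $j$ and $d>n_j$, and put $\mu=(\lambda_j,\lambda_{j+1})$ and $N'=|\mu|$. Let $M$ be the $(j-1)$-th derivative of $L$, restricted to the subalgebra $H_{N'}^{[j-1]}$. We have $N'<e$ and $N'+j-1\leq N$, so the case just proved applies to this subalgebra.

Its ideal $I_\mu$ is generated by $y_{\lambda_j+1}$, and so kills $M$. By (\ref{P}), our $p_{j,d}$ acts as the element $p_{1,d}$ attached to $\mu$. Each composition factor of $M$ either has shape $\mu$ or is killed by $y_\mu$. In both cases it is killed by $p_{1,d}\,y_\mu$, so this element acts nilpotently on $M$.

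On the nonzero subspace $D(L)\subseteq y_\mu M$ it acts as a nonzero multiple of the scalar value of $p_{j,d}$. That value is therefore zero. \Qed

\end{document}
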